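# The jumping constant conjecture holds for multigraphs of multiplicity three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Erdős and Simonovits conjectured that the Turán densities of multigraphs with edge multiplicity at most $q$ form a well-ordered set. This was known to be true for $q\le2$ and false for $q\ge4$. We prove the remaining case $q=3$. We also characterize all non-jumps for $q=4$, and find the two smallest non-jumps for every $q\ge 4$. Finally, we show that every Turán problem for $q$-multigraphs has a finite extremal pattern if and only if $q\le4$. The proofs combine symmetrization with the classification of root lattices.

## 1. Introduction

Fix an integer $q\ge1$. A *pattern* is a finite symmetric matrix $A=(a(u,v))$ with entries in $\{0,\dots,q\}$. Its indices are called vertices. A *$q$-multigraph* is a pattern with zero diagonal, and its *density* is the average multiplicity of a pair of distinct vertices.

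A *homomorphism* from a multigraph $F$ to a pattern $A$ is a vertex map $\varphi$ with $a(\varphi u,\varphi v)\ge a_F(u,v)$ for all $u\ne v$. A multigraph *contains* $F$ if it receives an injective homomorphism from $F$.

Let $\mathcal F$ be a possibly infinite family of $q$-multigraphs, each with at least one edge. Let $d_n(\mathcal F)$ be the largest density of an $n$-vertex $q$-multigraph containing no member of $\mathcal F$. By averaging, $d_n(\mathcal F)$ is nonincreasing. Its limit is the *Turán density* $\pi(\mathcal F)$. Let $\Pi_q$ be the set of all Turán densities.

A number $\alpha\in[0,q)$ is a *jump for $q$* if $\Pi_q\cap(\alpha,\alpha+\varepsilon)=\emptyset$ for some $\varepsilon>0$. The *jumping constant conjecture* of Brown, Erdős and Simonovits [2] says that every $\alpha\in[0,q)$ is a jump. Equivalently, $\Pi_q$ is well-ordered.

A *blow-up* of $A$ replaces the vertices by disjoint classes, and gives multiplicity $a(u,v)$ to each pair of distinct vertices from classes $u$ and $v$. The densest large blow-ups have density tending to the *Lagrangian*
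$$\lambda(A)=\max\{x^TAx:\ x\ge0,\ \mathbf 1^Tx=1\}.$$
Call $A$ *admissible* for $\mathcal F$ if no member of $\mathcal F$ has a homomorphism to $A$. This means that all blow-ups of $A$ are $\mathcal F$-free, so $\lambda(A)\le\pi(\mathcal F)$. An admissible pattern attaining equality is *extremal*.

### Previous results

- For $q=1$ the conjecture follows from the Erdős–Stone theorem.
- For $q=2$ it was proved by Brown, Erdős and Simonovits [2]; see also Sidorenko [14]. In this case extremal patterns exist, and the density of a finite family is computable [1, 2].
- For $q\ge4$ it is false. Rödl and Sidorenko [12] showed that $3,\dots,q-1$ are non-jumps.
- Horn, La Fleur and Rödl [8] proved that every $\alpha\in[0,2)$ is a jump for $q\ge3$. They also found further non-jumps for large $q$.

The case $q=3$ remained open; see, for example, [13, §1].

### New results

**Theorem 1.** *Every $\alpha\in[0,3)$ is a jump for $q=3$. Moreover, every family of $3$-multigraphs has a finite subfamily with the same Turán density, and there is an algorithm that computes the Turán density of a finite family of $3$-multigraphs exactly.*

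**Theorem 2.**

(a) *For every $q\ge4$, the two smallest non-jumps are $3$ and $16/5$.*

(b) *For $q=4$, the non-jumps are exactly $3$ and the numbers $3+\frac1{5-\beta}$ with $\beta\in\Pi_4\setminus\{4\}$.*

The non-jumps listed here follow easily from [12]. What is new is that there are no others in the stated ranges.

**Theorem 3.**

(a) *If $q\le4$, or if $\pi(\mathcal F)<16/5$, then $\mathcal F$ has an extremal pattern. In particular, $\pi(\mathcal F)$ is rational.*

(b) *For every $q\ge5$ there is a finite family of $q$-multigraphs with Turán density $(73-\sqrt5)/22=3.2165\ldots$. This family has no extremal pattern.*

### Method

We start from Sidorenko's symmetrization [14], as used by Martin [10] to compute edit distance functions. One passes to a *core*, whose optimal weighting makes all weighted degrees equal. Together with the second-order optimality condition (compare [11]), this turns a core into a Gram matrix.

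For $q=3$, the order of a core cannot be bounded in terms of its Lagrangian. For example, put multiplicity $3$ on a cycle and $2$ on all other pairs. Then $x^TAx=2-\sum_i(x_i-x_{i+1})^2$, so every cycle length gives a core with Lagrangian $2$.

We therefore take a limit of cores in Hilbert space. In the limit, each vertex is one of finitely many *centres* plus a lattice vector of squared norm at most $2$. We prove that positive semidefiniteness of such a system can be tested on submatrices of bounded size. This carries the exact limiting bound back to the finite cores.

The use of root systems follows Cameron, Goethals, Seidel and Shult [4]. The centres play the role of Hoffman's "fat vertices" [7, 9].

Throughout, $J$ is the all-ones matrix, PSD means positive semidefinite, and $Q\preceq B$ means that $B-Q$ is PSD.

## 2. Symmetrization

Both lemmas in this section are standard; see [3, 10, 14].

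**Lemma 4.** *Every pattern $A$ has $\lambda(A)\in\Pi_q$. For every family $\mathcal F$,*
$$\pi(\mathcal F)=\sup\{\lambda(G):G\text{ is an admissible multigraph}\}.$$

*Proof.* For the first statement, forbid all multigraphs that have no homomorphism to $A$.

For the second, only "$\le$" needs proof. Fix $m$, and sample $m$ distinct vertices from a densest $\mathcal F$-free multigraph of order $n$. Along a subsequence of $n$, the distribution of the induced multigraph converges. The limiting distribution has mean density $\pi(\mathcal F)$. So some $m$-vertex multigraph $G$ of density at least $\pi(\mathcal F)$ has $\Omega(n^m)$ copies.

A random partition into $m$ classes leaves $\Omega(n^m)$ copies whose $i$th vertex lies in the $i$th class for every $i$. By Erdős's theorem [6], large $m$-uniform hypergraphs of positive density contain arbitrarily large complete $m$-partite subhypergraphs. Hence every blow-up of $G$ is contained in an $\mathcal F$-free multigraph. Thus $G$ is admissible, and $\lambda(G)\ge(1-1/m)\pi(\mathcal F)$. ∎

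A pattern is a *core* if every nonempty proper principal submatrix has smaller Lagrangian. Every pattern has a principal submatrix that is a core with the same Lagrangian.

**Lemma 5.** *Let $A$ be a core and put $\lambda=\lambda(A)$. Then $\lambda J-A$ is PSD and $\lambda$ is rational. If $A$ is a multigraph, all its off-diagonal entries are positive.*

*Proof.* An optimal vector $x$ has positive entries. If $\mathbf 1^Td=0$, then $x+sd$ is feasible for small $|s|$. Therefore $d^TAx=0$ and $d^TAd\le0$. The first condition gives
$$Ax=\lambda\mathbf 1 .$$
Any vector $\xi$ can be written as $(\mathbf 1^T\xi)x+d$ with $\mathbf 1^Td=0$. Then $\xi^T(\lambda J-A)\xi=-d^TAd\ge0$.

The linear system $Ax'=\lambda'\mathbf 1$, $\mathbf 1^Tx'=1$ has a real solution, so it has a rational one. Every solution satisfies $\lambda'=x^TAx'=\lambda$.

Finally, suppose that a multigraph core has $a(u,v)=0$ with $u\ne v$. Then $d=e_u-e_v$ has $d^TAd=0$. So all the weight of $v$ can be moved to $u$ without loss, a contradiction. ∎

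## 3. A local test for positive semidefiniteness

A *root set* is a linearly independent set of vectors in a real Hilbert space, with all inner products integral and all squared norms at most $2$. Its *components* are those of its non-orthogonality graph. An oriented forest gives the root set $\{e_i-e_j:(i,j)\text{ an arc}\}$, where the $e_i$ are orthonormal.

We use Witt's theorem [5, Ch. 4]: a positive definite integral lattice generated by vectors of squared norms $1$ and $2$ is an orthogonal sum of a lattice $\mathbb Z^m$ and root lattices of types $\mathsf A_n,\mathsf D_n,\mathsf E_6,\mathsf E_7,\mathsf E_8$. Recall that $\mathsf A_n\subset\mathbb Z^{n+1}$ and $\mathsf D_n\subset\mathbb Z^n$.

**Lemma 6.** *Let $\mathcal R$ be a connected root set that is either finite with at least nine elements, or countably infinite. After deleting at most one vector, $\mathcal R$ is isometric to the root set of an oriented tree.*

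*Proof.* Suppose first that $\mathcal R$ is finite. In Witt's decomposition of the lattice it generates, each vector of $\mathcal R$ lies in $\mathbb Z^m$ or in a single other summand. By connectedness there is only one summand. Its rank is at least nine, so $\mathcal R$ has a representation by integer vectors.

Suppose next that $\mathcal R=\{r_1,r_2,\dots\}$. Each initial segment lies in a finite connected subset of size at least nine, so it has an integer representation. After permuting coordinates, each $r_j$ is supported on the first $2j$ coordinates. König's lemma now gives an integer representation of all of $\mathcal R$.

In both cases, every vector has the form $\pm e_i$ or $\pm e_i\pm e_j$. Regard vectors of the second kind as edges on the set of coordinates used. This graph is connected, so it has a spanning tree. Working outwards from one vertex, change the signs of coordinates so that every tree vector has the form $e_i-e_j$. The tree vectors then span the sum-zero hyperplane in the space of finitely supported vectors. By linear independence, $\mathcal R$ has at most one further vector. ∎

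Let $B$ be a real symmetric $k\times k$ matrix. An *extension* of $B$ is a finite symmetric matrix
$$X=\begin{pmatrix}B&P\\P^T&R\end{pmatrix},$$
where $P$ and $R$ have integer entries and all diagonal entries of $R$ are at most $2$. Call the indices of $B$ *fixed* and the others *free*. Say that $X$ is *$N$-locally PSD* if every principal submatrix formed by all fixed indices and at most $N$ free indices is PSD.

**Proposition 7.** *For every $B$ there is an integer $N(B)$ such that every $N(B)$-locally PSD extension of $B$ is PSD. For rational $B$, such an integer can be computed.*

The case $k=0$ is essentially the known finite characterization of signed graphs with least eigenvalue at least $-2$; see [15]. We do not use that result.

*Proof.* We may assume that $B$ is PSD.

If $X$ is $N$-locally PSD and $s\le N$, we may *absorb* $s$ free indices, that is, declare them fixed. Then $X$ is an $(N-s)$-locally PSD extension of a larger block $B'$. Given $B$ and $s$, there are only finitely many possibilities for $B'$. Indeed, $B'$ is PSD, its new entries are integers, and its new diagonal entries are at most $2$.

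**Step 1: forests with large trees.** Put $t=\lfloor4\operatorname{tr}B\rfloor+1$. Choose an integer $m>2t$ such that every PSD integer matrix $Q$ satisfies
$$(1-t/m)Q\preceq B\quad\Longrightarrow\quad Q\preceq B. \tag{1}$$
This is possible because the hypothesis forces $\operatorname{tr}Q\le2\operatorname{tr}B$, which leaves finitely many matrices $Q$. Put $N_*=(t+1)m$.

Suppose that $X$ is $N_*$-locally PSD. Suppose also that $R$ is the Gram matrix of the root set of an oriented forest in which every tree has at least $m$ vertices. We show that $X$ is PSD.

Choose vectors $h_i\in\mathbb Z^k$, one for each vertex of the forest, so that the column of $P$ at each arc $(i,j)$ is $h_i-h_j$. We are free to add a constant integer vector on each tree. For a vector $\eta$ indexed by the arcs, put $d=\sum\eta_{ij}(e_i-e_j)$. The quadratic form of $X$ at $(\xi,\eta)$ is
$$\xi^TB\xi+2\sum_i(\xi\cdot h_i)d_i+\sum_i d_i^2. \tag{2}$$

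Let $S$ be a subforest with at most $N_*$ arcs. For a component $T$ of $S$, let $\bar h_T$ be the mean of $h$ on $T$. With $\eta$ supported on $S$, we can realize any $d$ that is supported on the vertices of $S$ and sums to zero on each component. Taking $d_i=-\xi\cdot(h_i-\bar h_T)$ gives
$$\sum_T\sum_{i\in T}\bigl(\xi\cdot(h_i-\bar h_T)\bigr)^2\le\xi^TB\xi. \tag{3}$$
Summing over an orthonormal basis of vectors $\xi$, we get $\sum_T\sum_{i\in T}|h_i-\bar h_T|^2\le\operatorname{tr}B$.

Let $p_T$ be a point of $\mathbb Z^k$ nearest to $\bar h_T$. Every other integer point is at distance at least $1/2$ from $\bar h_T$. Hence
$$\sum_T\#\{i\in T:h_i\ne p_T\}\le t. \tag{4}$$
In particular, let $T\subseteq T'$ be subtrees with at least $m$ vertices and at most $N_*$ arcs. Applying (4) to each of them and using $m>2t$ gives $p_T=p_{T'}$.

For each vertex $i$, choose an $m$-vertex subtree $T_i$ containing $i$. If $ij$ is an arc, then $T_i\cup T_j\cup\{ij\}$ is a subtree with fewer than $2m\le N_*$ arcs. So $p_{T_i}=p_{T_j}$. After translating $h$ on each tree, we may assume that $p_{T_i}=0$ for all $i$.

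For a set $Y$ of at most $t+1$ vertices, put $S_Y=\bigcup_{i\in Y}T_i$. This subforest has at most $N_*$ arcs, and each of its components $T$ has $p_T=0$. By (4), there cannot be $t+1$ vertices with $h_i\ne0$.

Now let $Y$ be the support of $h$, and put $Q=\sum_i h_ih_i^T$. On each component $T$ of $S_Y$, Cauchy–Schwarz gives
$$|T|(\xi\cdot\bar h_T)^2\le\frac tm\sum_{i\in T}(\xi\cdot h_i)^2.$$
So (3) yields $(1-t/m)Q\preceq B$, and (1) yields $Q\preceq B$. For arbitrary $\xi$ and $\eta$, the form (2) equals
$$\xi^T(B-Q)\xi+\sum_i(\xi\cdot h_i+d_i)^2\ge0.$$

**Step 2: forests with boundedly many trees.** For every $\ell$, there is a threshold $N_\ell(B)$ that works whenever $R$ comes from a forest with at most $\ell$ trees. We prove this by induction on $\ell$, for all $B$ at once. The case $\ell=0$ is trivial.

If every tree has at least $m$ vertices, use Step 1. Otherwise, absorb the fewer than $m$ arcs of a small tree and use induction. It suffices to take
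$$N_\ell(B)=\max\Bigl\{N_*,\ m+\max_{B'}N_{\ell-1}(B')\Bigr\},$$
where $B'$ ranges over the finitely many possible new blocks.

**Step 3: the general case.** Put $\ell=\lfloor2\operatorname{tr}B\rfloor+8$ and
$$N=8\ell+2+\max_{B''}N_\ell(B''),$$
where $B''$ ranges over the blocks obtainable by absorbing at most $8\ell+2$ indices.

Suppose that $X$ is $N$-locally PSD but not PSD. Take such an $X$ with as few free indices as possible. It has more than $N$ free indices, and deleting any one of them leaves a PSD matrix.

Let $I$ consist of all but two of the free indices. We claim that the principal submatrix on $I$ is positive definite. Otherwise, there is a nonzero $\eta$ supported on $I$ with $\eta^TX\eta=0$. For every index $i$, the submatrix on $I\cup\{i\}$ is PSD, so $(X\eta)_i=0$. Thus $X\eta=0$. Take a vector on which the form is negative, and subtract a multiple of $\eta$ to make one free coordinate vanish. The value of the form does not change, which contradicts minimality.

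Absorb the two omitted indices, and call the new fixed block $B'$. Then $\operatorname{tr}B'\le\operatorname{tr}B+4$, and the free block is the Gram matrix of a root set.

Every component of this root set has an index whose column in the new block $P$ is nonzero. Otherwise $X$ would be a direct sum of two PSD matrices.

There are at most $\ell$ components. If not, choose such an index from each of $\ell+1$ components, and let $P_i$ be the corresponding columns. These indices are mutually orthogonal, and $\ell+1\le N-2$. Taking a Schur complement gives $\sum_i P_iP_i^T/R_{ii}\preceq B'$. Taking traces gives $(\ell+1)/2\le\operatorname{tr}B+4$, contrary to the choice of $\ell$.

Now absorb every component with at most eight elements. From each other component, absorb the exceptional vector of Lemma 6, if there is one. What remains is a forest with at most $\ell$ trees, and at most $8\ell+2$ indices have been absorbed in total. Step 2 shows that $X$ is PSD, a contradiction.

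For rational $B$, every constant above can be found by finitely many tests of rational matrices for positive semidefiniteness. ∎

## 4. Limits of cores

Fix $\alpha\in[0,q)$ and put $\gamma=q-\alpha>0$. We now also consider multigraphs $(V,a)$ with infinite vertex sets. Let $L_n$ be the conjunction of the following two statements, in which repeated vertices are allowed.

1. For all $v_1,\dots,v_n\in V$, the matrix $(\alpha-a(v_i,v_j))_{i,j}$ is PSD.
2. There exist $v_1,\dots,v_n\in V$ with $n^{-2}\sum_{i,j}a(v_i,v_j)\ge\alpha-(q+1)/n$.

There are only finitely many possible matrices $(a(v_i,v_j))$. So, even for irrational $\alpha$, the statement $L_n$ is a first-order sentence in the binary relations "$a(u,v)=j$", where $0\le j\le q$. An *$\alpha$-limit* is a multigraph satisfying every $L_n$.

**Lemma 8.** *For every $n$ there is $\varepsilon>0$ such that every finite core multigraph $G$ with $|\lambda(G)-\alpha|<\varepsilon$ satisfies $L_1,\dots,L_n$. For rational $\alpha$, a rational such $\varepsilon$ can be computed.*

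*Proof.* There are finitely many patterns $C$ of order at most $n$ for which $\alpha J-C$ is not PSD. Choose $\varepsilon\le1/n$ so that $(\alpha+\varepsilon)J-C$ is not PSD for any of them. Statement 1 then follows from Lemma 5.

For statement 2, sample $s\le n$ vertices independently from an optimal weighting of $G$. The expected value of $s^{-2}\sum a(v_i,v_j)$ is $(1-1/s)\lambda(G)$, which is at least $\alpha-(q+1)/s$. ∎

Let $V$ be an $\alpha$-limit. By statement 1, there are vectors $\hat v$ in a real Hilbert space with $\langle\hat u,\hat v\rangle=\alpha-a(u,v)$. Adjoin a vector $z$ orthogonal to all of them, with $|z|^2=\gamma$. Represent the vertex $v$ by $z+\hat v$, and denote this vector by $v$ as well. Then
$$\langle u,v\rangle=q-a(u,v),\qquad\langle z,v\rangle=\gamma .$$
By statement 2, some average of $n$ vertex vectors is within squared distance $(q+1)/n$ of $z$.

Let $W$ be the weak closure of the set of vertex vectors. This set is bounded, and the inner product is weakly continuous in each variable separately. Hence:

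- **(C1)** $W$ is weakly compact, and $\langle w,w'\rangle\in\{0,\dots,q\}$ for all $w,w'\in W$, including $w=w'$.
- **(C2)** $z$ lies in the closed convex hull of $W$, and $\langle z,w\rangle=|z|^2>0$ for all $w\in W$.

Call any pair $(W,z)$ satisfying (C1) and (C2) a *configuration*. Call it *tame* if $|w|^2\ge q-2$ for all $w\in W$. An $\alpha$-limit is tame if its configuration is.

For $c\in W$, put
$$U_c=\{w\in W:\langle w,c\rangle=|c|^2\}.$$
This is a weakly open neighbourhood of $c$ in $W$, because $\langle\cdot,c\rangle$ is continuous and integer-valued on $W$. Moreover,
$$|w-c|^2=|w|^2-|c|^2\qquad(w\in U_c). \tag{5}$$

**Lemma 9.** *A tame configuration has finitely many centres $c_1,\dots,c_k\in W$ such that every $w\in W$ satisfies $|w-c_i|^2\le2$ for some $i$.*

*Proof.* By compactness, finitely many of the sets $U_c$ cover $W$. Apply (5). ∎

**Lemma 10.** *If $\alpha<16/5$ and $\alpha\ne3$, then every $\alpha$-limit is tame. If a $3$-limit is not tame, then $z\in W$.*

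*Proof.* Suppose that $c\in W$ has $|c|^2\le q-3$. By (C2), every $p\in\operatorname{conv}W$ satisfies
$$|p|^2=q-\alpha+|p-z|^2. \tag{6}$$
Taking $p=c$ shows that $\alpha\ge3$, and that $c=z$ if $\alpha=3$.

Suppose that $\alpha>3$. Then $\langle z,c\rangle<q-3$. Since $z$ is in the closed convex hull of $W$, some $w\in W$ has $\langle w,c\rangle\le q-4$. Taking $p=(4c+w)/5$ in (6) gives
$$q-\alpha\le\frac{16(q-3)+8(q-4)+q}{25}=q-\frac{16}5 .$$
Thus $\alpha\ge16/5$. ∎

## 5. From tame limits to jumps

**Proposition 11.** *If every $\alpha$-limit is tame, then $\Pi_q\cap(\alpha,\alpha+\varepsilon)=\emptyset$ for some $\varepsilon>0$. If in addition $\alpha$ is rational, such an $\varepsilon$ can be computed from $q$ and $\alpha$.*

*Proof.* We describe the centres by finite data that also make sense in a finite multigraph. A *certificate* $D$ consists of a symmetric integer $k\times k$ matrix $C$ and a rational $k\times m$ matrix $(\theta_{ij})$, for some $k,m\ge1$.

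Given a multigraph $V$ and vertices $u_1,\dots,u_m$, define integers
$$f_i(v)=\Bigl\lfloor\tfrac12+\sum_j\theta_{ij}\bigl(q-a(u_j,v)\bigr)\Bigr\rfloor .$$
Introduce formal indices $y,c_1,\dots,c_k$. Define a symmetric matrix $M$ on these indices and $V$ by
$$M_{yy}=1/\gamma,\qquad M_{yc_i}=M_{yv}=1,$$
$$M_{c_ic_j}=C_{ij},\qquad M_{c_iv}=f_i(v),\qquad M_{uv}=q-a(u,v).$$
Regard the formal indices as fixed. Their block $B$ depends only on $D$ and $\gamma$.

Let $\sigma_D$ be the statement that there exist $u_1,\dots,u_m$ for which both of the following hold:

- **(a)** every $v\in V$ has an index $i$ with $q-2f_i(v)+C_{ii}\le2$;
- **(b)** every principal submatrix of $M$ formed by the fixed indices and at most $N(B)$ vertices is PSD.

The entries of each such submatrix are determined by boundedly many multiplicities. So $\sigma_D$ is a first-order sentence.

*Claim 1. A finite multigraph $A$ satisfying $\sigma_D$ has $\lambda(A)\le\alpha$.*

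View $M$ as a bilinear form. Replace each basis vector $v$ by $v-c_i$, with $i$ as in (a). All entries outside $B$ are integers, and the free diagonal entries are now at most $2$. So the new matrix is an extension of $B$.

This change of basis preserves (b), because every submatrix in (b) includes all the $c_i$. By Proposition 7, $M$ is PSD. Restrict the original matrix $M$ to $\{y\}\cup V$ and take the Schur complement of $M_{yy}$. This shows that $qJ-A-\gamma J=\alpha J-A$ is PSD, which proves the claim.

*Claim 2. Every tame $\alpha$-limit satisfies some $\sigma_D$.*

Take the centres $c_i$ from Lemma 9, and let $C$ be their Gram matrix. Closed subspaces are weakly closed, so each $c_i$ lies in the norm-closed span of the vertex vectors. Choose vertices $u_j$ and rationals $\theta_{ij}$ with
$$\Bigl|c_i-\sum_j\theta_{ij}u_j\Bigr|<\frac1{2\sqrt q}.$$
Every vertex $v$ has $|v|=\sqrt q$, and $\langle c_i,v\rangle$ is an integer. Therefore $f_i(v)=\langle c_i,v\rangle$. So $M$ is the Gram matrix of $z/\gamma$, the centres and the vertex vectors. This gives (b), and Lemma 9 gives (a). The claim is proved.

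By hypothesis and Claim 2, no multigraph satisfies all the sentences $L_n$ together with all the sentences $\neg\sigma_D$. By the compactness theorem of first-order logic, there is an $n$ such that every multigraph satisfying $L_1,\dots,L_n$ satisfies some $\sigma_D$.

Take $\varepsilon$ from Lemma 8 for this $n$. By Claim 1, no finite core multigraph has Lagrangian in $(\alpha,\alpha+\varepsilon)$. Hence no finite multigraph does. By Lemma 4, this interval contains no Turán density.

For rational $\alpha$, the sentences $L_n$ and $\neg\sigma_D$ can be listed effectively, because $N(B)$ is computable. By the completeness theorem, a search through formal proofs finds finitely many of them that contradict the multigraph axioms. This gives $n$, and Lemma 8 gives $\varepsilon$. ∎

Lemma 10 and Proposition 11 together prove the jumping constant conjecture for $q=3$.

## 6. Extremal patterns

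We next show that, in the cases covered by Theorem 3(a), the vector $z$ is a *finite* convex combination of points of $W$.

**Lemma 12.** *In every configuration, $z=\sum_{w\in S}\mu_ww$ for some finite or countable linearly independent set $S\subseteq W$, with all $\mu_w>0$ and $\sum\mu_w=1$.*

*Proof.* The Radon probability measures on $W$ form a weak-* compact convex set. The barycentre map is affine, and is continuous into the weak topology. Its image therefore contains the closed convex hull of $W$. So the measures with barycentre $z$ form a nonempty compact convex set. By the Krein–Milman theorem, this set has an extreme point $\mu$.

Each set $W_j=\{w\in W:|w|^2=j\}$ is Borel, since the norm is weakly lower semicontinuous. By (5), $W_j$ is discrete, so its compact subsets are finite. Inner regularity now shows that $\mu$ is concentrated on its set $S$ of atoms, which is at most countable.

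Suppose that $S$ has a nontrivial finite linear dependence. Taking the inner product with $z$ shows that its coefficients sum to zero. A small multiple of these coefficients can then be both added to and subtracted from $\mu$. This contradicts extremality. ∎

**Lemma 13.** *Let $\mathcal R$ be an at most countable root set. Let $u=\sum_{r\in\mathcal R}\mu_rr$, where all $\mu_r>0$ and $\sum\mu_r<\infty$. If $\langle u,r\rangle$ takes only finitely many values for $r\in\mathcal R$, then $\mathcal R$ is finite.*

*Proof.* Choose $\delta>0$ so that every nonzero $|\langle u,r\rangle|$ is at least $\delta$. For a finite component $K$,
$$\sum_{r\in K}\mu_r\langle u,r\rangle=\Bigl|\sum_{r\in K}\mu_rr\Bigr|^2>0.$$
So $K$ contains some $r$ with $\langle u,r\rangle\ge\delta$. By Bessel's inequality, there are only finitely many finite components.

Suppose that there is an infinite component. Restricting $\mathcal R$ and the sum defining $u$ to this component preserves the hypotheses. So does deleting one vector. By Lemma 6, we may assume that $\mathcal R$ comes from an infinite oriented tree $T$. Then $u=(u_i)\in\ell^2$, and the differences $u_i-u_j$ along arcs take finitely many values.

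Let $Z$ be a finite nonempty set of vertices containing every $i$ with $|u_i|\ge\delta/2$. Adjacent vertices outside $Z$ have values differing by less than $\delta$, so their values are equal. Each component of $T-Z$ has a neighbour in $Z$. It follows that $u$ takes finitely many values. Since $u\in\ell^2$, it has finite support.

Choose an arc $r$ outside a finite subtree containing this support. Let $U$ be the component of $T-r$ that avoids the subtree. By absolute convergence,
$$0=\sum_{i\in U}u_i=\pm\mu_r,$$
a contradiction. ∎

**Lemma 14.** *Let $(W,z)$ be a configuration with $|z|^2=\gamma$, and suppose that $c\in W$ has $|c|^2=1$. Then either $z=c$, or $\gamma<1$ and*
$$z=\gamma c+(1-\gamma)z',$$
*where $(W\cap c^\perp,z')$ is a configuration with $1/|z'|^2=1/\gamma-1$.*

*Proof.* Split the sum in Lemma 12 as $z=z_0+z_1$, according to whether $\langle w,c\rangle=0$ or $\langle w,c\rangle\ge1$. Let $s$ be the total weight in $z_1$. Then $\gamma=\langle z_1,c\rangle\ge s$. All inner products in $W$ are nonnegative, so
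$$s\gamma=\langle z,z_1\rangle\ge|z_1|^2\ge\langle z_1,c\rangle^2=\gamma^2.$$
Thus $s=\gamma$, and equality in Cauchy–Schwarz gives $z_1=\gamma c$.

If $\gamma=1$, then $z=c$. Otherwise put $z'=z_0/(1-\gamma)$. This vector lies in the closed convex hull of $W\cap c^\perp$. It has inner product $\gamma/(1-\gamma)$ with every point of that set, and hence also with itself. ∎

**Proposition 15.** *If a configuration is tame, or if $q=4$, then $z\in\operatorname{conv}W$.*

*Proof.* Suppose that the configuration is tame and that the set $S$ of Lemma 12 is infinite. Using Lemma 9, write each $w\in S$ as $c(w)+r(w)$, where $c(w)$ is a centre and $|r(w)|^2\le2$.

The span of $S$ meets the span of the centres in a finite-dimensional space. This space lies in the span of some finite $S_0\subset S$. So $S'=S\setminus S_0$ is linearly independent modulo the centres, and $\mathcal R=\{r(w):w\in S'\}$ is an infinite root set.

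Put $u=\sum_{w\in S'}\mu_wr(w)$. Then $u=z-d$, where $d$ is a finite linear combination of points of $W$. For $r\in\mathcal R$, (C2) gives $\langle z,r\rangle=0$. By (C1), $\langle d,r\rangle$ takes finitely many values. This contradicts Lemma 13.

If $q=4$ and the configuration is not tame, then it contains a vector of squared norm $1$. Apply Lemma 14 and repeat. Each step lowers the positive number $1/|z|^2$ by one. So the process ends with a tame configuration or with $z=c$. ∎

**Proof of Theorem 3(a).** If $\mathcal F$ is empty, the one-vertex pattern $(q)$ is extremal. Otherwise $\alpha=\pi(\mathcal F)<q$, by Turán's theorem applied to the pairs of multiplicity $q$.

For each $F\in\mathcal F$, the absence of a homomorphism from $F$ is a first-order sentence. By Lemma 4, there are admissible core multigraphs with Lagrangian arbitrarily close to $\alpha$. Lemma 8 and the compactness theorem therefore give an $\alpha$-limit $V$ that receives no homomorphism from any member of $\mathcal F$.

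By Lemma 10 and Proposition 15, $z$ is a convex combination of finitely many points $w_1,\dots,w_k\in W$. Let $A$ be the pattern with entries $q-\langle w_i,w_j\rangle$. By (6), $\lambda(A)=\alpha$.

Suppose that some $F\in\mathcal F$ has a homomorphism to $A$. Then there is a map $\varphi:V(F)\to W$ with
$$q-\langle\varphi i,\varphi j\rangle\ge a_F(i,j)\qquad(i\ne j).$$
For a given $i$, the set
$$\{w\in W:\langle w,\varphi j\rangle=\langle\varphi i,\varphi j\rangle\text{ for all }j\ne i\}$$
is nonempty and weakly open in $W$. So it contains a vertex vector, and we may replace $\varphi i$ by that vector. Doing this for each $i$ in turn gives a homomorphism from $F$ to $V$, a contradiction.

Thus $A$ is extremal. Lemma 5 shows that $\alpha$ is rational. ∎

## 7. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Every $\alpha\in[0,3)$ is a jump, by Lemma 10 and Proposition 11.

The remaining statements are trivial for the empty family, so assume that $\pi(\mathcal F)<3$. Let $\mathcal F_n$ consist of the members of $\mathcal F$ with at most $n$ vertices, taken up to isomorphism. Then
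$$\pi(\mathcal F)\le\pi(\mathcal F_n)\le d_n(\mathcal F_n)=d_n(\mathcal F)\longrightarrow\pi(\mathcal F).$$
Since $\pi(\mathcal F)$ is a jump, $\pi(\mathcal F_n)=\pi(\mathcal F)$ for large $n$.

Now let $\mathcal F$ be finite. Enumerate all pairs $(A,n)$ with $A$ admissible and $n\ge2$. For each pair, compute the rational number $\alpha=\lambda(A)<3$, a gap $\varepsilon$ from Proposition 11, and $d_n(\mathcal F)$. Stop and output $\alpha$ if $d_n(\mathcal F)<\alpha+\varepsilon$.

When the algorithm stops, $\alpha\le\pi(\mathcal F)<\alpha+\varepsilon$, so the output is correct. By Theorem 3(a), it does stop. ∎

**Proof of Theorem 2.** First let $q=4$. Let $A$ and $A'$ be patterns with Lagrangians less than $4$. Form $A\vee A'$ by giving multiplicity $4$ to all pairs between them. Optimizing the total weight on each side, as in the formula for components in [10], gives
$$\frac1{4-\lambda(A\vee A')}=\frac1{4-\lambda(A)}+\frac1{4-\lambda(A')}. \tag{7}$$

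By [12], the number $3$ is a non-jump for $q=4$. So Lemma 4 gives $4$-multigraphs $G_n$ with $\lambda(G_n)>3$ and $\lambda(G_n)\to3$.

Let $\beta\in\Pi_4\setminus\{4\}$. By Theorem 3(a), $\beta=\lambda(A)$ for some pattern $A$. By (7), the numbers $\lambda(A\vee G_n)$ tend to $3+1/(5-\beta)$ strictly from above. By Lemma 4, they belong to $\Pi_q$ for every $q\ge4$. So their limit is a non-jump for every $q\ge4$.

Taking $\beta=0$ gives the non-jump $16/5$. Together with [12], Lemma 10 and Proposition 11, this proves (a).

To finish (b), let $\alpha$ be a non-jump for $q=4$. By Proposition 11, some $\alpha$-limit is not tame, so Lemma 14 applies to it. If $z=c$, then $\alpha=3$. Otherwise there is a configuration $(W',z')$ with
$$\frac1{4-\alpha}=1+\frac1{|z'|^2}.$$
By Proposition 15, $z'$ is a convex combination of finitely many points $w_i\in W'$. As in (6), the pattern $(4-\langle w_i,w_j\rangle)$ has Lagrangian $\beta=4-|z'|^2$. Hence $\beta\in\Pi_4\setminus\{4\}$, and $\alpha=3+1/(5-\beta)$. ∎

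## 8. An irrational density

**Proof of Theorem 3(b).** Let $G$ be a $q$-multigraph, and let $o$ be either a vertex of $G$ or a symbol outside $V(G)$. Say that $o$ *fits* $G$ if there is a simple graph $H$ on $V(G)$ with the following properties:

- $H$ has maximum degree at most $2$;
- if $o\in V(G)$, then $o$ has degree at most $1$ in $H$;
- for all $u\ne v$,
$$a(u,v)\le3+\mathbf 1[o\in\{u,v\}]+\mathbf 1[uv\in E(H)]. \tag{8}$$

Call $G$ *good* if some $o$ fits it. Every multigraph contained in a good one is good.

If $o$ does not fit $G$, then it fails to fit an induced submultigraph on at most four vertices. Indeed, either one pair has too large a multiplicity, or (8) forces too many edges of $H$ at one vertex.

Suppose that $G$ is not good. Choose such a witness set $S$ for an outside symbol, and a witness set $S_o$ for each $o\in S$. Their union has at most $20$ vertices. It induces a multigraph that is not good: $S$ excludes every $o\notin S$, and $S_o$ excludes each $o\in S$.

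Let $\mathcal F$ be the finite family of $q$-multigraphs on at most $20$ vertices that are not good and have all multiplicities positive. By Lemma 5, every admissible core multigraph is good. Conversely, a homomorphism from a member of $\mathcal F$ to a multigraph must be injective, so every good multigraph is admissible. By Lemma 4,
$$\pi(\mathcal F)=\sup\{\lambda(G):G\text{ is good}\}.$$

Let $G$ be good, with matrix $A$, and let $x$ be a probability vector. If $o$ is an outside symbol, add it to $H$ as an isolated vertex of weight zero. By (8),
$$x^TAx\le3-3\sum_vx_v^2+2x_o(1-x_o)+2\sum_{uv\in E(H)}x_ux_v .$$
Each component of $H$ not containing $o$ makes a nonpositive total contribution to the two sums, since its degrees are at most $2$.

The component of $o$ is a path starting at $o$. Write its weights in order as $x_0,x_1,\dots$, followed by zeros. Put $\rho=(3-\sqrt5)/2$, so that $\rho+\rho^{-1}=3$. Then
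$$\begin{aligned}
x^TAx&\le3+2x_0-5x_0^2-3\sum_{i\ge1}x_i^2+2\sum_{i\ge0}x_ix_{i+1}\\
&=3+2x_0-(5-\rho)x_0^2-\rho^{-1}\sum_{i\ge0}(x_{i+1}-\rho x_i)^2\\
&\le3+\frac1{5-\rho}.
\end{aligned}$$

For the reverse inequality, let $H$ be the path $0,1,\dots,2n$, let $o=0$, and take equality in (8). This is allowed because $q\ge5$. Put $x_i=\rho^i/(5-\rho)$ for $0\le i\le n$. These weights sum to less than $1$. Spread the remaining weight equally over the other $n$ vertices.

The first inequality above is now an equality, and $\sum_i(x_{i+1}-\rho x_i)^2=O(1/n)$. Therefore
$$\pi(\mathcal F)=3+\frac1{5-\rho}=\frac{73-\sqrt5}{22}.$$
This number is irrational, so by Lemma 5 no pattern is extremal. ∎
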